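\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\title{Star Partition on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Star Partition} problem asks whether the vertices of a graph can be split into groups of size $s+1$ so that each group has a member adjacent to the other $s$.
On interval graphs, van Bevern et al.\ solved the case $s=2$ and left open the complexity for $s\geq 3$.
We settle this question.
We give an $n^{O(s)}$-time algorithm, so the problem is polynomial on interval graphs for every fixed $s$.
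More generally, the algorithm finds a maximum-profit packing of stars with at most $s$ leaves.
We then show that {\sc Star Partition} is NP-complete on interval graphs when $s$ is part of the input.
\end{abstract}

\section{Introduction}
Partitioning the vertices of a graph into copies of a given pattern is a basic generalization of perfect matching.
When the pattern is the star $K_{1,s}$, not necessarily induced, we obtain the {\sc Star Partition} problem.
On interval graphs it models the formation of teams of equal size from agents with time windows, where each team needs a leader who shares some time with every other member \cite{stars}.

Kirkpatrick and Hell \cite{KH83} showed that the problem is NP-complete on general graphs for every fixed $s\geq 2$.
Van Bevern et al.\ \cite{stars} studied it on subclasses of perfect graphs.
They proved that it is NP-complete on chordal graphs for $s=2$ and on split graphs for every fixed $s\geq 3$.
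In contrast, partitioning a chordal graph into triangles takes polynomial time \cite{DK98}.

On the algorithmic side, the same authors solved {\sc Star Partition} for all $s$ on cographs and bipartite permutation graphs, and on two subclasses of interval graphs: unit interval graphs and trivially perfect graphs.
On general interval graphs they gave a quasilinear-time algorithm for $s=2$ and stated the complexity for $s\geq 3$ as open \cite{stars}.
To our knowledge, neither a polynomial-time algorithm for some $s\geq 3$ nor a hardness result for unbounded $s$ has been obtained since.

We prove that the problem is polynomial on interval graphs for every fixed $s$.
Our starting point is the algorithm of Konstantinidis and Papadopoulos \cite{KP19} for {\sc Cluster Deletion} on interval graphs.
Their exchange argument shows that two vertices of different clusters cannot each fit into the cluster of the other.
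As a result, the cluster of the last interval separates the rest of the solution into pieces, each described by a few indices in the orderings by left and by right endpoints.
Related decompositions by deadlines are used in scheduling and capacitated covering \cite{Bap00,Even08}.

A star, unlike a clique, can be spread along the line, and exchanging two vertices is not enough to make it separate the solution.
We add an exchange that dissolves one star and builds another around one of its leaves.
With it we show that separating positions occur frequently, provided we allow $O(s)$ exceptional vertices at each of them.
Because they are frequent, the exceptions do not accumulate in the recursion.
The algorithm then searches all vertex sets that have a short description, a plan also followed in recent work on three-machine scheduling \cite{OAI26}.

We complement the algorithm by proving that {\sc Star Partition} is NP-complete on interval graphs when $s$ is part of the input.
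This separates interval graphs from both of the subclasses treated in \cite{stars}.
The reduction passes through a numerical problem on two laminar families.
It lets signals cross by giving them different weights, a device that we borrow from hardness proofs for planar flow problems \cite{GT01}.

\section{Preliminaries}
Graphs are finite, simple and undirected.
The input graph is $G=(V,E)$, with $n=|V|$.
We write $[k]=\{1,\ldots,k\}$, and $A\triangle B$ denotes symmetric difference.

A \emph{star} consists of a vertex, its \emph{center}, and a non-empty set of neighbors of the center, its \emph{leaves}.
Leaves may be adjacent to each other.
The \emph{size} of a star is its number of leaves.
For a given integer $s$ with $1\leq s<n$, a \emph{packing} is a set of vertex-disjoint stars of size at most $s$.
Its \emph{edges} are the pairs formed by a leaf and its center.
A vertex is \emph{covered} if it belongs to one of the stars.

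{\sc Star Partition} asks, given $G$ and $s$, for a packing that covers $V$ and has only stars of size $s$.
Our algorithm solves a more general problem.
In {\sc Weighted Star Packing} we are also given integers $\pi(1),\ldots,\pi(s)$.
A star of size $q$ has \emph{profit} $\pi(q)$, and we seek a packing of maximum total profit.

\begin{observation}\label{obs:special}
The following problems reduce to {\sc Weighted Star Packing} with the same $G$ and $s$:
\begin{enumerate}
\item[(i)] finding the maximum number of disjoint stars of size $s$, and hence {\sc Star Partition};
\item[(ii)] finding a smallest dominating set in which each member is responsible for at most $s$ other vertices (domination with uniform capacity $s$).
\end{enumerate}
\end{observation}
\begin{proof}
For (i), let $\pi(s)=1$ and $\pi(q)=0$ for $q<s$.
For (ii), the feasible sets are exactly the complements of the leaf sets of packings, so let $\pi(q)=q$.
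\end{proof}

\section{Polynomial-time algorithm for every fixed star size}\label{sec:alg}
An \emph{interval graph} has a model that assigns a closed interval $[\ell(v),r(v)]$ to each vertex $v$, so that two vertices are adjacent exactly when their intervals meet.
A model with $2n$ distinct endpoints can be computed in polynomial time \cite{BL76}.
We fix one and identify vertices with their intervals.
We write $u\prec v$ if $r(u)<r(v)$, and number the vertices so that $v_1\prec\cdots\prec v_n$.

We first choose an optimal packing with a convenient structure.
This choice is used only in the analysis.
We may assume that the optimum is positive, as otherwise the empty packing is optimal.

A \emph{layout} of a packing with $N$ edges lists these edges in \emph{slots} $1,\ldots,N$.
Slot $i$ holds a leaf $x_i$, its center $c_i$, and a point $p_i$ that lies in both intervals, where $p_1\leq\cdots\leq p_N$.
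A leaf has one slot, and the center of a star of size $q$ has $q$ slots.
Let $\sigma(v)$ be the average of the slots of $v$, with $\sigma(v)=0$ if $v$ is uncovered.

Among all layouts of all optimal packings, consider those that minimize $\sum_i p_i$.
A point can always be moved to the left end of the intersection of its two intervals, after which we sort the slots again.
Hence the minimum is attained, and each of the finitely many minimizers satisfies
\begin{equation}\label{eq:left}
p_i=\max\{\ell(x_i),\ell(c_i)\}\qquad\text{for all } i\in[N].
\end{equation}
From the minimizers we fix one for which $(\sigma(v_n),\ldots,\sigma(v_1))$ is lexicographically largest.
All statements below refer to this layout.

An \emph{exchange} changes the leaves and centers of some slots and keeps the points, so that the result is a layout of a packing with the same multiset of star sizes.
It is \emph{improving} if it increases $\sigma(v)$ for the $\prec$-largest vertex $v$ whose set of slots changes.
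By our choice, there is no improving exchange.

A vertex $v$ is \emph{waiting} at $i\in[N]$ if it is covered, $\ell(v)\leq p_i$, and all its slots are larger than $i$.
It is \emph{open} at $i\in\{0,\ldots,N\}$ if it has a slot at most $i$ and a slot larger than $i$.
Only centers can be open.
We begin with exchanges between two vertices, which play the role of the compatibility lemma of \cite{KP19}.

\begin{lemma}\label{lem:swap}
For every slot $i$ the following hold.
\begin{enumerate}
\item[(a)] If $j>i$ and $\ell(c_j)\leq p_i$, then $c_i\preceq c_j$.
\item[(b)] If $v$ is waiting at $i$, then $x_i\prec v$.
\item[(c)] If $x_i\prec v$ and $\ell(x_i)<\ell(v)\leq p_i$, then $v$ has a slot that is at least $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case a violation gives an improving exchange.

(a) If $c_j\prec c_i$, then both centers contain $p_i$ and $p_j$.
Swapping the centers of the two slots increases $\sigma(c_i)$.

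(b) Suppose that $v\prec x_i$.
The points of the slots of $v$ lie in $[p_i,r(v)]$, so $x_i$ contains them, and $v$ contains $p_i$.
Interchanging $v$ and $x_i$ throughout the layout increases $\sigma(x_i)$.

(c) Suppose that all slots of $v$, if there are any, are smaller than $i$.
Their points lie in $[\ell(v),p_i]$, so $x_i$ contains them.
Also $v$ contains $p_i$, since $p_i\leq r(x_i)<r(v)$.
Interchanging $v$ and $x_i$ increases $\sigma(v)$.
\end{proof}

The next exchange turns a leaf into a center and its former center into a leaf.
It is the source of all our bounds in terms of $s$.

\begin{lemma}\label{lem:dissolve}
Let $i$ be a slot, and write $x=x_i$ and $c=c_i$.
\begin{enumerate}
\item[(a)] At most $s-1$ slots $h<i$ satisfy $\ell(x)\leq p_h$, $x\prec c_h$ and $c\prec c_h$.
\item[(b)] At most $s-1$ slots $h>i$ satisfy $\ell(c_h)\leq p_i$ and $c\prec c_h\prec x$.
\end{enumerate}
\end{lemma}
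\begin{proof}
We first show that, for every slot $h$ as in (a) or (b), the interval $x$ contains $p_h$ and the interval $c_h$ contains $c$.

In case (a) we have $\ell(x)\leq p_h\leq p_i\leq r(x)$.
Since $c\prec c_h$, Lemma~\ref{lem:swap}(a) gives $\ell(c)>p_h\geq\ell(c_h)$.
Thus $c_h$ contains $c$, and all slots of $c$ are larger than $h$.

In case (b) we have $\ell(x)\leq p_i\leq p_h\leq r(c_h)<r(x)$.
By Lemma~\ref{lem:swap}(b), $c_h$ is not waiting at $i$.
As $c_h\neq c$, it has a slot $g<i$.
Since $c\prec c_h$, Lemma~\ref{lem:swap}(a) gives $\ell(c)>p_g\geq\ell(c_h)$, so $c_h$ contains $c$.

Suppose that (a) or (b) fails.
Let $q\leq s$ be the size of the star of $c$, and take a set $H$ of $q$ slots of the kind in question.
Match the slots of $H$ with the $q$ slots of $c$, and make three changes:
\begin{itemize}
\item for each $h\in H$, the former center $c_h$ becomes the center of the slot matched with $h$;
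\item $x$ becomes the center of all slots of $H$;
\item $c$ becomes the leaf of slot $i$.
\end{itemize}
By the containments above, the result is a layout.
A star of size $q$ at $x$ has replaced the one at $c$, and all other centers keep their number of leaves.
So this is an exchange.
In case (a), the $\prec$-largest vertex whose slots change is some $c_h$, and it trades slots for larger ones.
In case (b) it is $x$, which moves from $i$ to larger slots.
Either way the exchange is improving, a contradiction.
\end{proof}

For a \emph{level} $\lambda\in\{0,\ldots,n\}$, call $v_1,\ldots,v_\lambda$ \emph{low} and the other vertices \emph{high}.
A slot is \emph{marked} if its leaf or its center is high.

\begin{lemma}\label{lem:waiting}
For every level and every slot $i$, at most $3s$ low leaves with a high center are waiting at $i$.
\end{lemma}
\begin{proof}
Let $J$ be the set of slots of these leaves.
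By \eqref{eq:left}, all slots with point $p_i$ contain the unique vertex whose left endpoint is $p_i$.
Hence there are at most $s$ of them.
Let $J'=\{j\in J: p_j>p_i\}$, and assume that $J'\neq\emptyset$.
For $j\in J'$ we have $\ell(x_j)\leq p_i<p_j$, so $p_j=\ell(c_j)$ by \eqref{eq:left}.

Let $k=\max J'$.
At most $s$ slots have center $c_k$.
Consider $j\in J'$ with $c_j\neq c_k$.
Then $x_k\prec c_j$, because $x_k$ is low and $c_j$ is high, and
\[
\ell(x_k)\leq p_i<\ell(c_j)=p_j\leq p_k.
\]
By Lemma~\ref{lem:swap}(c), $c_j$ has a slot that is at least $k$, and therefore larger than $k$.
Lemma~\ref{lem:swap}(a) now gives $c_k\prec c_j$.
So $j$ is one of the at most $s-1$ slots counted by Lemma~\ref{lem:dissolve}(a) for slot $k$.
\end{proof}

\subsection{Splitting into partial solutions}
We now look for places where the layout can be cut.
Let $S_0=\emptyset$, and for $i\in[N]$ let
\[
S_i=\{v:\ell(v)\leq p_i \text{ and $v$ is not waiting at $i$}\}.
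\]
Thus $S_i$ consists of the vertices with a slot at most $i$ and the uncovered vertices with $\ell(v)\leq p_i$.
In particular, $S_0\subseteq\cdots\subseteq S_N$.

We compare $S_i$ with sets defined by the two orderings of the endpoints.
A \emph{step set} is a set of the form
\[
Q(x,t)=\{v:\ell(v)\leq t,\ \text{and}\ \ell(v)\leq\ell(x)\text{ or }v\preceq x\},
\]
where $x\in V$ and $t$ is a left endpoint or $-\infty$.
There are at most $n(n+1)$ step sets.
They include $\emptyset$ and $Q(v_n,t)=\{v:\ell(v)\leq t\}$.

\begin{definition}
An index $i\in\{0,\ldots,N\}$ is a \emph{cut} at level $\lambda$ if at most $2s$ low vertices are open at $i$, and there is a step set $Q$ such that $S_i\triangle Q$ contains at most $5s$ low vertices.
\end{definition}

The indices $0$ and $N$ are cuts at every level.
A cut at level $\lambda$ is also a cut at all smaller levels.
The following lemma is the central step: there is a cut among any $s$ marked slots or between two of them.

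\begin{lemma}\label{lem:cut}
If the slots $i_1<\cdots<i_s$ are marked at level $\lambda$, then some index between $i_1$ and $i_s$, inclusive, is a cut at level $\lambda$.
\end{lemma}
\begin{proof}
Suppose first that one of these slots, say $i$, has a high leaf.
By Lemma~\ref{lem:swap}(b), no low vertex is waiting at $i$.
So $S_i$ and $Q(v_n,p_i)$ have the same low vertices.
A low vertex $z\neq c_i$ that is open at $i$ satisfies $c_i\prec z$ by Lemma~\ref{lem:swap}(a), and $z\prec x_i$.
By Lemma~\ref{lem:dissolve}(b) there are at most $s-1$ such vertices.
Hence $i$ is a cut.

Suppose now that all $s$ slots have high centers, and let $i=i_1$.
Lemma~\ref{lem:swap}(a) shows that
\begin{equation}\label{eq:nolow}
\text{every low center $z$ with a slot larger than $i$ has $\ell(z)>p_i$.}
\end{equation}
So no low vertex is open at $i$, and all low vertices waiting at $i$ are leaves.
If all of these leaves have high centers, then $i$ is a cut by Lemma~\ref{lem:waiting}, with the step set $Q(v_n,p_i)$.

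Otherwise, among the low leaves that are waiting at $i$ and have a low center, let $x$ have the smallest left endpoint.
Let $j>i$ be its slot, and let $c=c_j$.
We have $j\leq i_s$, since otherwise $i_1,\ldots,i_s$ would contradict Lemma~\ref{lem:dissolve}(a) for slot $j$.
We show that $j$ is a cut.

Let $z\neq c$ be a low vertex that is open at $j$.
It has slots $h<j<h'$, and $c\prec z$ by Lemma~\ref{lem:swap}(a).
By \eqref{eq:nolow},
\[
\ell(x)\leq p_i<\ell(z)\leq p_h\leq p_j.
\]
If $x\prec z$, then $h$ is counted by Lemma~\ref{lem:dissolve}(a) for slot $j$.
If $z\prec x$, then $h'$ is counted by Lemma~\ref{lem:dissolve}(b).
Hence the set $O$ formed by $c$ and the low vertices open at $j$ has at most $2s-1$ elements.

Let $Q=Q(x,p_j)$, and let $v$ be a low vertex of $S_j\triangle Q$.
\begin{itemize}
\item Let $v\in Q\setminus S_j$.
Then $v$ is waiting at $j$, so $x\prec v$ by Lemma~\ref{lem:swap}(b).
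Since $v\in Q$, we get $\ell(v)<\ell(x)\leq p_i$.
Thus $v$ is also waiting at $i$, and it is a leaf.
By the choice of $x$, its center is high.
Lemma~\ref{lem:waiting} allows at most $3s$ such vertices.
\item Let $v\in S_j\setminus Q$.
Then $x\prec v$ and $\ell(x)<\ell(v)\leq p_j$.
By Lemma~\ref{lem:swap}(c), $v$ has a slot that is at least $j$.
Being a covered vertex of $S_j$, it also has a slot that is at most $j$.
So $v=c$ or $v$ is open at $j$; that is, $v\in O$.
\end{itemize}
Therefore $S_j\triangle Q$ contains at most $5s$ low vertices.
\end{proof}

We next define the entries of the dynamic programming table.
These do not refer to the layout.
A \emph{state} is a pair $(X,\delta)$, where $X\subseteq V$ and $\delta:V\to\{0,\ldots,s\}$ vanishes on $X$.
Let $B(\delta)=\{v:\delta(v)>0\}$.
A \emph{realization} of the state is a packing of $G[X\cup B(\delta)]$ in which every $b\in B(\delta)$ is the center of a star of size $\delta(b)$.
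Its \emph{value} is the total profit of the stars with center in $X$.
The vertices of $B(\delta)$ stand for centers that will receive further leaves elsewhere.

A state is \emph{admissible} if $|B(\delta)|\leq 6s$ and there are a level $\lambda$ and step sets $Q,Q'$ with
\[
\bigl|X\,\triangle\,\bigl((Q\setminus Q')\cap\{v_1,\ldots,v_\lambda\}\bigr)\bigr|\leq 16s.
\]
There are $n^{O(s)}$ admissible states, and they can be listed in $n^{O(s)}$ time.

A \emph{segment} is a triple $(\lambda,g,h)$ such that $g<h$ are cuts at level $\lambda$ and at most $2s$ slots in $(g,h]$ are marked at that level.
Its state $(X,\delta)$ is defined as follows.
\begin{itemize}
\item $X$ consists of the covered vertices whose slots all lie in $(g,h]$, together with the uncovered low vertices of $S_h\setminus S_g$.
\item For $v\notin X$, $\delta(v)$ is the number of slots of $v$ in $(g,h]$.
\end{itemize}
The edges in the slots of $(g,h]$ form a realization of this state.
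We call its value the \emph{value of the segment}.

\begin{lemma}\label{lem:admissible}
The state of every segment is admissible.
\end{lemma}
\begin{proof}
Each vertex of $B(\delta)$ is a center that is open at $g$ or at $h$.
At most $4s$ of them are low.
Each high one is the center of a marked slot in $(g,h]$, so there are at most $2s$ high ones.

Let $Y$ be the set of low vertices of $S_h\setminus S_g$.
The vertices of $X\setminus Y$ are high and occur in marked slots of $(g,h]$, so there are at most $4s$ of them.
The vertices of $Y\setminus X$ are low and open at $h$, so there are at most $2s$ of them.
If $Q$ and $Q'$ are step sets for the cuts $h$ and $g$, then $Y$ differs from the low part of $Q\setminus Q'$ in at most $10s$ vertices.
The total is at most $16s$.
\end{proof}

We compute a number $T(X,\delta)$ for every admissible state, in order of increasing $|X|$.
A maximum over no options is $-\infty$.
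If $|X|\leq 2s$, then $T(X,\delta)$ is the maximum value of a realization, found by exhaustive search.
Otherwise it is the maximum of the following terms, in which only admissible states are used:
\begin{itemize}
\item[(R1)] $T(X\setminus\{v\},\delta)$, for $v\in X$;
\item[(R2)] $T(X_1,\delta_1)+T(X_2,\delta_2)+\sum_{c\in C}\pi\bigl(\delta_1(c)+\delta_2(c)\bigr)$, where $X$ is the disjoint union of $X_1\neq\emptyset$, $X_2\neq\emptyset$ and $C$, and where $1\leq\delta_1+\delta_2\leq s$ on $C$ and $\delta_1+\delta_2=\delta$ outside $C$.
\end{itemize}

\begin{lemma}\label{lem:recurrence}
Every finite entry $T(X,\delta)$ is the value of a realization of $(X,\delta)$.
If $(X,\delta)$ is the state of a segment, then $T(X,\delta)$ is at least the value of the segment.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $|X|$.
Only (R2) needs an argument.
There $\delta_1$ and $\delta_2$ vanish on $X_1\cup X_2$, so realizations of the two states can share only vertices that are centers in both.
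Merging the stars with a common center gives a realization of $(X,\delta)$.
Its stars with center in $C$ account for the last summand.

We prove the second claim for segments $(\lambda,g,h)$ by induction on $\lambda+h-g$.
All states that arise are admissible by Lemma~\ref{lem:admissible}.
The claim is immediate if $|X|\leq 2s$, so let $|X|>2s$.

Suppose that at most $s$ slots in $(g,h]$ are marked.
Then $\lambda\geq 1$: at level $0$ all slots are marked and no vertex is low, which would give $|X|\leq 2s$.
Since $v_\lambda$ has at most $s$ slots, $(\lambda-1,g,h)$ is a segment.
It has the same value, and its state is $(X,\delta)$ or $(X\setminus\{v_\lambda\},\delta)$.
The claim follows by induction, using (R1) in the second case.

Suppose that more than $s$ slots in $(g,h]$ are marked.
Lemma~\ref{lem:cut}, applied to the first $s$ of them, gives a cut $i$ with $g<i<h$.
Then $(\lambda,g,i)$ and $(\lambda,i,h)$ are segments.
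Let $(X_1,\delta_1)$ and $(X_2,\delta_2)$ be their states.
Both $X_1$ and $X_2$ contain a leaf, and they are disjoint subsets of $X$.
The set $C=X\setminus(X_1\cup X_2)$ consists of the centers that have slots in both $(g,i]$ and $(i,h]$ and no other slots.
The star of $c\in C$ has size $\delta_1(c)+\delta_2(c)$, and $\delta_1+\delta_2=\delta$ outside $C$.
So these states give a term of (R2), and by induction this term is at least the value of $(\lambda,g,h)$.
\end{proof}

We can now state the first of our two results.

\begin{theorem}\label{thm:alg}
{\sc Weighted Star Packing} can be solved on interval graphs with $n^{O(s)}$ arithmetic operations.
In particular, {\sc Star Partition} and the other problems of Observation~\ref{obs:special} are solvable on interval graphs in time $n^{O(s)}$, which is polynomial for every fixed $s$.
\end{theorem}
\begin{proof}
We fill the table and return the largest entry $T(X,0)$, where $0$ is the zero function.
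By Lemma~\ref{lem:recurrence}, this is the profit of a packing, which can be recovered from the table.
It is at least $T(\emptyset,0)=0$.
If the optimum is positive, then $(n,0,N)$ is a segment, because no slot is marked at level $n$.
Its state has $\delta=0$ and its value is the optimum.
So the returned packing is optimal.

An exhaustive search involves at most $8s$ vertices and takes $s^{O(s)}\leq n^{O(s)}$ steps.
Every other entry is computed by going through all pairs of admissible states.
\end{proof}

\section{NP-completeness for unbounded star size}\label{sec:hard}
We now show that the restriction to fixed $s$ cannot be dropped, unless $\mathrm{P}=\mathrm{NP}$.
We start with an auxiliary problem.
A \emph{range} is a non-empty set of consecutive integers.
A family of ranges is \emph{laminar} if any two members are disjoint or nested.
For numbers $d_1,\ldots,d_N$ we write $d(I)=\sum_{i\in I}d_i$.

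\begin{definition}
An instance of {\sc Laminar Sums} consists of an integer $\mu\geq 1$, non-empty sets $D_1,\ldots,D_N\subseteq\{0,\ldots,\mu\}$, two laminar families $\LL$ and $\RR$ of ranges in $[N]$ that both contain $[N]$, and integers $a_I$ for $I\in\LL$ and $b_J$ for $J\in\RR$ with $a_{[N]}+b_{[N]}=\mu N$.
All numbers are written in unary.
A \emph{solution} is a choice of $d_i\in D_i$ for each $i$ such that
\[
d(I)\geq a_I\quad(I\in\LL)\qquad\text{and}\qquad \mu|J|-d(J)\geq b_J\quad(J\in\RR).
\]
\end{definition}

Note that every solution has $d([N])=a_{[N]}$.
We use this one equation to enforce many others.

\begin{lemma}\label{lem:sums}
{\sc Laminar Sums} is NP-hard.
\end{lemma}
\begin{proof}
We reduce from {\sc 3-Coloring} \cite{GJS76}, with colors $0,1,2$.
Let $F$ be a graph on the vertex set $[\nu]$, where $\nu\geq 2$, and let $w_u=\nu+u$.
For $u\neq v$ the ratio $w_u/w_v$ is not $1/2$, $1$ or $2$.
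Hence the number $\alpha w_u+\beta w_v$ determines $\alpha,\beta\in\{0,1,2\}$.

\smallskip
\emph{A system of equations.}
We build a sequence of \emph{rows}, each an ordered partition of $[\nu]$ into parts of size one or two.
The first row is $(\{1\},\ldots,\{\nu\})$.
Reverse this order by $\binom{\nu}{2}$ transpositions of neighboring elements, so that every pair is transposed once.
For a transposition of $u$ and $v$, append two rows: the first merges $\{u\},\{v\}$ into $\{u,v\}$, and the second splits this part into $\{v\},\{u\}$.
Finally, repeat the last row.
The number $m$ of rows is even and at least four.

List all parts of all rows, row after row, reading odd rows forwards and even rows backwards.
Number the entries of this list $1,\ldots,N$.
If entry $i$ is the part $P$, let $A_i$ be the set of numbers $\pm\sum_{u\in P}\chi(u)w_u$, where $\chi$ ranges over the proper colorings of $F[P]$.
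The sign is $+$ in odd rows and $-$ in even rows.
Each element of $A_i$ determines its coloring of $P$.

Let $j<m$ be odd.
Whenever a non-empty suffix of row $j$ and a suffix of row $j+1$ have the same union, their entries together form a range; put this range in $\LL'$.
For even $j<m$, do the same with prefixes, and put the ranges in $\RR'$.
Ranges that come from the same $j$ are nested.
Ranges that come from different $j$ of the same parity are disjoint.
So $\LL'$ and $\RR'$ are laminar, and neither contains $[N]$.

We claim that $F$ is 3-colorable if and only if there are $z_i\in A_i$ with
\begin{equation}\label{eq:exact}
z(I)=0\qquad\text{for all } I\in\LL'\cup\RR'.
\end{equation}
Using one proper coloring of $F$ in all entries satisfies \eqref{eq:exact}.
Conversely, the numbers $z_i$ of row $j$ define a map $\chi_j:[\nu]\to\{0,1,2\}$.
Of the rows $j$ and $j+1$, one refines the other.
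Subtracting the equations of successive nested ranges shows that, for each part $P$ of the coarser row,
\[
\sum_{u\in P}\chi_j(u)w_u=\sum_{u\in P}\chi_{j+1}(u)w_u.
\]
Hence $\chi_j=\chi_{j+1}$ for all $j<m$.
Every edge of $F$ is a part of some row, so this common map is a proper coloring.

\smallskip
\emph{From equations to inequalities.}
Let $\gamma_i$ be the number of ranges of $\LL'$ that contain $i$, minus the number of ranges of $\RR'$ that contain $i$.
Put
\[
\Delta=\sum_{i}|\gamma_i|\max_{z\in A_i}|z|,\qquad M=2\Delta+1.
\]
For a choice of $z_i\in A_i$, let $e_i=(M+\gamma_i)z_i$.
Then $|e(I)-Mz(I)|\leq\Delta$ for every range $I$, and
\[
e([N])=Mz([N])+\Gamma,\qquad\text{where}\quad
\Gamma=\sum_i\gamma_iz_i=\sum_{I\in\LL'}z(I)-\sum_{J\in\RR'}z(J).
\]
We show that \eqref{eq:exact} is equivalent to
\begin{equation}\label{eq:ineq}
e(I)\geq-\Delta\quad(I\in\LL'),\qquad e(J)\leq\Delta\quad(J\in\RR'),\qquad e([N])=0.
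\end{equation}
The maximal ranges of $\LL'$ partition $[N]$.
So \eqref{eq:exact} gives $z([N])=\Gamma=0$, and \eqref{eq:ineq} follows.
Conversely, since $M>2\Delta$, the inequalities of \eqref{eq:ineq} give $z(I)\geq 0$ for $I\in\LL'$ and $z(J)\leq 0$ for $J\in\RR'$.
The equation of \eqref{eq:ineq} shows that $\Gamma$ is a multiple of $M$, and $|\Gamma|\leq\Delta$ forces $\Gamma=0$.
As $\Gamma$ is a sum of the non-negative terms $z(I)$ and $-z(J)$, all of them vanish.

It remains to shift the numbers.
Let $\rho\geq 1$ be the largest possible value of any $|e_i|$.
Set $\mu=2\rho$ and $D_i=\{\rho+(M+\gamma_i)z:z\in A_i\}$.
Let $\LL=\LL'\cup\{[N]\}$ and $\RR=\RR'\cup\{[N]\}$, with bounds
\[
a_I=\rho|I|-\Delta\quad(I\in\LL'),\qquad b_J=\rho|J|-\Delta\quad(J\in\RR'),\qquad a_{[N]}=b_{[N]}=\rho N.
\]
With $d_i=\rho+e_i$, the constraints of this instance are exactly \eqref{eq:ineq}.
All numbers are polynomially bounded in $\nu$.
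\end{proof}

\subsection{The reduction to interval graphs}
Fix an instance of {\sc Laminar Sums}.
For each $i$ we build two stars that choose a number $d_i$ and leave $d_i$ vertices uncovered on the left and $\mu-d_i$ on the right.
Further centers, one for each range, must collect these vertices.

For $I\in\LL$, let $t_I=a_I-\sum_{I'}a_{I'}$, where $I'$ runs over the maximal members of $\LL$ properly contained in $I$.
Then
\begin{equation}\label{eq:telescope}
\sum_{I'\in\LL,\ I'\subseteq I}t_{I'}=a_I.
\end{equation}
Define such numbers for $\RR$ from the bounds $b_J$ in the same way.
Let $\tau$ be the sum of the absolute values of all these numbers, over both families.

The model contains pairwise disjoint tiny intervals, called \emph{dots}.
Some dots are grouped into \emph{blocks}, whose sizes depend on an integer $s$ chosen below.
For each $i\in[N]$ there is also a \emph{bundle} of $3\mu$ long intervals: $\mu$ \emph{core} intervals and the intervals $y_{i,1},\ldots,y_{i,2\mu}$.
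Every bundle interval starts in the left half of the model and ends in the right half.

To build the left half, we place the following from left to right, for $i=1,\ldots,N$ in turn:
\begin{enumerate}
\item for each $I\in\LL$ with $\min I=i$, larger ranges first, a block $W_I$ of $s-t_I$ dots;
\item a set $P_i$ of $\mu$ dots;
\item a block $B_i$ of $s-2\mu-|D_i|+1$ dots;
\item the left endpoints of the core intervals of bundle $i$, and then those of $y_{i,1},\ldots,y_{i,2\mu}$, in this order.
\end{enumerate}
We add two more kinds of intervals to this half.
\begin{itemize}
\item For each $d\in D_i$, the \emph{left selector} $(i,d)$ starts just before the last $\mu-d$ dots of $P_i$, or just before $B_i$ if $d=\mu$.
It ends just after the first $\mu+2d$ endpoints of step 4.
So it contains $B_i$, misses $d$ dots of $P_i$, and in bundle $i$ meets exactly the core and $y_{i,1},\ldots,y_{i,2d}$.
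\item For each $I\in\LL$, the \emph{collector} of $I$ starts just before $W_I$ and ends just after the last endpoint of step 4 for the index $\max I$.
By laminarity, it contains $W_{I'}$ exactly when $I'\subseteq I$.
It contains $P_i$ exactly when $i\in I$.
\end{itemize}

The right half is the mirror image of this construction, with its own dots, selectors and collectors.
It uses $\RR$ and the bounds $b_J$, replaces each $d\in D_i$ by $\mu-d$, and takes the intervals $y_{i,1},\ldots,y_{i,2\mu}$ in the opposite order.
Its step 4 places the right endpoints of the bundles.
Thus the \emph{right selector} $(i,d)$ misses $\mu-d$ dots of the right-hand set $P_i$, and in bundle $i$ meets exactly the core and $y_{i,2d+1},\ldots,y_{i,2\mu}$.

Let $Z$ be the number of intervals that are not in blocks.
It does not depend on $s$, and $Z>2\mu+|D_i|$ for all $i$.
We set $s=Z+\tau+1$.
Then all blocks are non-empty, and the resulting interval graph $G$ has polynomial size.

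We say that a packing \emph{assigns $d$ to $i$} if the left and right selectors $(i,d)$ are centers, and their leaves together are exactly the following vertices: bundle $i$, both blocks $B_i$, the other selectors with index $i$, and the dots of the two sets $P_i$ that these two selectors contain.

A bundle interval passes over many blocks, so it could in principle serve as their center.
The next lemma excludes this, by working from the outermost bundle inwards.

\begin{lemma}\label{lem:force}
In every partition of $G$ into stars of size $s$, all collectors are centers, and every $i\in[N]$ is assigned some $d_i\in D_i$.
\end{lemma}
\begin{proof}
A dot has at most $Z<s$ neighbors, so all dots are leaves.
We show by induction on $i$ that the collectors of all ranges with minimum at most $i$ are centers, and that $i$ is assigned a value.
By the induction hypothesis, the intervals of the bundles $1,\ldots,i-1$ are leaves of selectors with index smaller than $i$.

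Let $k\geq 1$ be the number of ranges $I\in\LL$ with $\min I\leq i$.
Their blocks $W_I$ contain at least $ks-\tau>(k-1)s$ dots.
These dots are adjacent only to the $k$ corresponding collectors and to intervals of the bundles $1,\ldots,i-1$.
So all $k$ collectors are centers.
Together with the left block $B_i$, we have at least
\[
(k+1)s-\tau-2\mu-|D_i|+1>ks
\]
dots.
The only further neighbors of $B_i$ are the left selectors with index $i$.
Hence some left selector $(i,d)$ is a center.
By symmetry, the corresponding collectors on the right are centers, and so is some right selector $(i,d')$.

The left selector $(i,d)$ cannot have a collector as a leaf, since the collectors that it meets are centers.
It cannot have a leaf in an earlier bundle, and it meets no later bundle.
Outside bundle $i$, its possible leaves are therefore $B_i$, the other left selectors with index $i$, and $\mu-d$ dots of $P_i$.
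Their number is
\[
(s-2\mu-|D_i|+1)+(|D_i|-1)+(\mu-d)=s-(\mu+d).
\]
So this selector has at least $\mu+d$ leaves in bundle $i$.
Likewise, the right selector $(i,d')$ has at least $2\mu-d'$ leaves in bundle $i$.
Together they need at least $3\mu+d-d'$ intervals of the bundle.

If $d>d'$, this exceeds the size of the bundle.
If $d<d'$, the two selectors together meet only $3\mu-2(d'-d)$ intervals of the bundle, which is again too few.
Thus $d=d'$, and both lower bounds hold with equality.
Consequently the two selectors take the whole bundle and all their possible leaves outside it.
This means that $d$ is assigned to $i$.
\end{proof}

\begin{theorem}\label{thm:hard}
{\sc Star Partition} is NP-complete on interval graphs when $s$ is part of the input.
\end{theorem}
\begin{proof}
The problem is in NP.
By Lemma~\ref{lem:sums}, it suffices to show that $G$ has a partition into stars of size $s$ if and only if the instance of {\sc Laminar Sums} has a solution.

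Suppose that values $d_i$ have been assigned to all $i$, and remove the $2N$ stars of the selectors.
What remains are the collectors, their blocks, $d_i$ dots of each left set $P_i$, and $\mu-d_i$ dots of each right set $P_i$.
For $I\in\LL$, let $n_I$ be the number of members of $\LL$ contained in $I$, including $I$.
By \eqref{eq:telescope}, the number of remaining dots in the collector of $I$ is
\begin{equation}\label{eq:count}
s\,n_I-a_I+d(I).
\end{equation}
The same formula holds on the right, with $b_J$ and $\mu|J|-d(J)$ in place of $a_I$ and $d(I)$.

Assume that $G$ has a partition into stars of size $s$.
Lemma~\ref{lem:force} gives values $d_i\in D_i$ and shows that all collectors are centers.
The $n_I$ collectors of the ranges contained in $I$ have $s\,n_I$ leaves in total, all counted by \eqref{eq:count}.
Hence $d(I)\geq a_I$.
The inequalities for $\RR$ follow in the same way, so the values $d_i$ form a solution.

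Conversely, let $d_1,\ldots,d_N$ be a solution.
Give the left selector $(i,d_i)$ the intervals $y_{i,1},\ldots,y_{i,2d_i}$ and $\mu-d_i$ core intervals.
Give the right selector $(i,d_i)$ the other $2\mu-d_i$ intervals of bundle $i$, all of which it meets.
Adding the blocks $B_i$, the other selectors and the contained dots of the sets $P_i$ yields two stars of size $s$ that assign $d_i$ to $i$.

Now process the ranges of $\LL$ in order of increasing size, and give each collector $s$ unused dots that it contains.
When $I$ is reached, exactly $s(n_I-1)$ of the dots counted by \eqref{eq:count} have been used.
So $s+d(I)-a_I\geq s$ of them are available.
For $I=[N]$ exactly $s$ are available, because $d([N])=a_{[N]}$, and thus no dot of the left half is left over.
The right half is handled symmetrically, which completes the partition.
\end{proof}

The same hardness holds for both optimization problems of Observation~\ref{obs:special}, since a graph has a partition into stars of size $s$ exactly when their optimum equals $n/(s+1)$.

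\section{Concluding remarks}
Theorems~\ref{thm:alg} and~\ref{thm:hard} determine the classical complexity of {\sc Star Partition} on interval graphs, both for each fixed $s$ and for unbounded $s$.
They do not decide whether the problem is fixed-parameter tractable in $s$.
Our table has $n^{O(s)}$ entries because it names the exceptional vertices at each cut, while our reduction uses stars whose size grows with the instance.
We have also made no attempt to reduce the constant in the exponent, and a fast algorithm for $s=3$ would be of interest.

The exchange of Lemma~\ref{lem:dissolve} relies on the fact that the leaves of a star can be handed to different centers independently.
It is natural to ask for which other fixed patterns, such as paths or trees, interval graphs can be partitioned in polynomial time.
Our results also leave untouched the cases of permutation graphs and chordal bipartite graphs, which were raised in \cite{stars} as well.

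\end{document}
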